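# Fuglede's conjecture for a union of two layers and for unbounded convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A layer in $\mathbb R^d$ is the region between two continuous graphs at positive distance from each other. We show that a union of two layers is spectral, in Pedersen's sense, exactly when it is a translational tile. We obtain the same equivalence for all convex domains, bounded or not.

## 1. The results

Let $\Omega\subset\mathbb R^d$ be a non-empty open set, possibly of infinite measure. It *tiles* if some countable family of its translates partitions $\mathbb R^d$ up to null sets. Write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. A positive Borel measure $\nu$ is a *pair measure* for $\Omega$ if
$$f\mapsto\hat f,\qquad f\in L^1\cap L^2(\Omega),$$
extends to a unitary map of $L^2(\Omega)$ onto $L^2(\nu)$. Following Pedersen [P], we call $\Omega$ *spectral* if it has a pair measure. When $|\Omega|<\infty$, this means that $L^2(\Omega)$ has an orthogonal basis of exponentials. When $\Omega$ is connected, it means that the operators $-i\partial/\partial x_j$ on $C_c^\infty(\Omega)$ have commuting self-adjoint extensions [P]. This is the property that Segal asked about.

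Fuglede [F] conjectured that the spectral sets are precisely the tiles. Both implications fail in high dimensions [T], [KM], and a recent preprint gives counterexamples in the plane [Z]. The problem is therefore to find the geometric classes in which the conjecture is true. Lev and Matolcsi [LM] proved it for bounded convex domains. On the line it holds for two intervals [L] and for three [BAKM], [S], and spectral unions of at most five intervals tile [B]. Products of one or two intervals with another set were treated in [GL] and [K]. Much less is known when $|\Omega|=\infty$; see [P], and [CD] for recent families of examples. Here the pair measure need not be discrete, and $\hat\chi_\Omega$ is no longer a function whose zeros can be studied.

In this article we settle the conjecture for two classes of sets of infinite measure, in every dimension. A *wall* is the graph of a continuous function $\mathbb R^{d-1}\to\mathbb R$. Walls are ordered pointwise, and
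$$\Pi(W)=\{t\in\mathbb R^d:\ W+t=W\}$$
is the closed group of periods of a wall $W$. A *layer* $(W,W')$ is the open region between walls $W<W'$ with $\operatorname{dist}(W,W')>0$. Since $\mathbb R^{d-1}$ is connected, one of any two disjoint layers lies entirely below the other. A union of two disjoint layers thus has the form
$$\Omega=X\cup Y,\qquad X=(A,B),\quad Y=(C,D),\qquad A<B\le C<D. \tag{1.1}$$
Our main theorem lists the spectral sets of this form.

**Theorem 1.1.** *If $\Omega$ as in (1.1) is spectral, then at least one of the following holds:*

*(i) $C=B+c$ and $D=A+c+\tau$ for some $c,\tau\in\mathbb R^d$, and*
$$c=k\tau+a+b,$$
*where $k\ge0$ is an integer, $a\in\Pi(A)$, $b\in\Pi(B)$, and $a=0$ if $k=0$;*

*(ii) $B=A+\alpha$ and $Y=X+N\alpha$ for some $\alpha\in\mathbb R^d$ and some integer $N\ge1$.*

*Conversely, each of (i), (ii) implies that $\Omega$ is spectral and tiles.*

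**Theorem 1.2.** *A layer, or a union of two disjoint layers, is spectral if and only if it tiles.*

**Theorem 1.3.** *For an open convex set $\Omega\subset\mathbb R^d$, the following are equivalent: $\Omega$ is spectral; $\Omega$ tiles; $\Omega=K+V$, where $V$ is a linear subspace and $K$ is the interior of a convex polytope that tiles $V^\perp$ along a lattice.*

For two layers, Theorem 1.2 follows from Theorem 1.1 and Proposition 2.5, which shows that a tile must satisfy (i) or (ii). The case of one layer is treated in Section 5. For $d=1$, Theorem 1.1 is Łaba's description of spectral pairs of intervals [L]. Theorem 1.3 is a short reduction to the bounded case, which we quote from [LM].

For $d\ge2$ the layers can slide along their walls. The sets in (i) then need not tile along any subgroup (Example 2.8), and the group $\Pi(A)+\Pi(B)$ need not be closed.

The plan of the proof is as follows. To a pair measure $\nu$ we attach a set $S$, which is in effect the support of $\hat\nu$. Orthogonality shows that $\Omega$ and $\Omega+t$ are disjoint for $t\in S\setminus\{0\}$. Parseval's formula shows that any gap between such translates is entered by a third one. This is close in spirit to the weak tilings of [LM], but we use no covering measure. The two properties give Theorem 1.1 with $\Pi(A)+\Pi(B)$ replaced by its closure. To remove the closure, we show that crossing a wall acts as a Fourier multiplier in the periods of that wall.

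## 2. Tiling implies spectrum

Until Section 5, $\Omega$ is as in (1.1). We put
$$r=\min(\operatorname{dist}(A,B),\operatorname{dist}(C,D)),\qquad \Gamma=\overline{\Pi(A)+\Pi(B)}.$$
We write $\mathbb B(x,\varepsilon)$ for an open ball, $e_d$ for the vertical unit vector, and $T_tf=f(\cdot-t)$. If $W_1\le W_2\le W_3$, every segment from $W_1$ to $W_3$ meets $W_2$, so that
$$\operatorname{dist}(W_1,W_3)\ge\operatorname{dist}(W_1,W_2)+\operatorname{dist}(W_2,W_3). \tag{2.1}$$

A *piece* is a layer $X+t$ or $Y+t$, regarded as carrying its *type* ($X$ or $Y$) and its *label* $t$. For disjoint pieces, $P<Q$ means that $P$ lies below $Q$. In that case $\rho(P,Q)$ is the distance from the top wall of $P$ to the bottom wall of $Q$. If these walls coincide, we say that $Q$ *rests on* $P$.

**Lemma 2.1.** *(a) If $\Omega\cap(\Omega+t)=\emptyset$, then $X<X+t$ if and only if $Y<Y+t$.*

*(b) $\Gamma+\mathbb B(0,r)\subset X-X$.*

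*Proof.* (a) Suppose that $X<X+t$ and $Y+t<Y$. Then $A+jt\ge A+jre_d$ and $D+jt\le D-jre_d$ for all $j\ge1$. For large $j$ this contradicts $A+jt<D+jt$. The other implication follows on replacing $t$ by $-t$.

(b) Let $a\in\Pi(A)$, $b\in\Pi(B)$ and $|h|<r$. Then $X+a+b+h=(A+b+h,\ B+a+h)$. If this layer misses $X$, then $B\le A+b+h$ or $B+a+h\le A$. Translating by $-b$ or by $-a-h$, we get $A<B\le A\pm h$. By (2.1), $r\le|h|$, a contradiction. $\square$

We will treat tilings and pair measures together. Call $S\subset\mathbb R^d$ *admissible* if $0\in S=-S$ and:

**(A1)** $\Omega\cap(\Omega+t)=\emptyset$ for all $t\in S\setminus\{0\}$;

**(A2)** whenever $t_1-t_2\in S$, $w\in\mathbb R^d$ and $\varepsilon>0$, there are $E\in\{X,Y\}$ and $s_1,s_2$ such that $s_i-t_i\in S$, $|s_1-s_2|<\varepsilon$, and both sets $E+s_i$ meet $\mathbb B(w,\varepsilon)$.

We call $S$ *exact* if one can always take $s_1=s_2$. If $\Omega+\mathcal T$ is a tiling, then $\mathcal T-\mathcal T$ is admissible and exact. Indeed, after a translation we may assume that $t_1,t_2\in\mathcal T$, and some piece of the tiling meets $\mathbb B(w,\varepsilon)$.

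Fix an admissible $S$. Two pieces are *compatible* if their labels differ by an element of $S$. By (A1), compatible pieces are equal or disjoint. A *contact* is a compatible pair $(P,Q)$ in which $Q$ rests on $P$.

**Lemma 2.2.** *Let $P<Q$ be compatible pieces that do not form a contact. For every $\varepsilon>0$ there are pieces $R$ and $R'=R+h$ of the same type, with $|h|<\varepsilon$, such that $P<R$ are compatible and $R'<Q$ are compatible. Moreover,*
$$\rho(P,Q)\ge\rho(P,R)+r+\rho(R',Q)-|h|. \tag{2.2}$$
*In particular, $\rho(P,Q)\ge r$.*

*Proof.* Decreasing $\varepsilon$, we find a ball $\mathbb B(w,\varepsilon)$ in the open region between $P$ and $Q$. Apply (A2) to the labels of $P$ and $Q$, and put $R=E+s_1$, $R'=E+s_2$. The piece $R$ is compatible with $P$ and has points above $P$, so $P<R$. Similarly $R'<Q$. Applying (2.1) to the walls of $P<R<Q-h$ gives (2.2). $\square$

**Lemma 2.3.** *Let $P<Q$ be compatible. For every $\varepsilon>0$ there are contacts $(P_1,Q_1),\dots,(P_m,Q_m)$ such that $P_1=P$, $Q_m=Q$, and $P_{i+1}=Q_i+h_i$ has the same type as $Q_i$, with $\sum|h_i|<\varepsilon$. The length $m$ is bounded independently of $\varepsilon$. If $S$ is exact, we may take all $h_i=0$.*

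*Proof.* We show by induction that if $\rho(P,Q)<nr/2$, there is such a chain with $m\le2^n$. If $(P,Q)$ is a contact, take $m=1$. By Lemma 2.2, this covers $n=1$. Otherwise apply Lemma 2.2 with $|h|<\min(\varepsilon/3,r/2)$. By (2.2), the inductive hypothesis applies to $(P,R)$ and to $(R',Q)$, and we join the two chains. $\square$

The next lemma extends the argument by which Łaba [L] shows that two unequal intervals alternate in a tiling.

**Lemma 2.4.** *(a) If some contact consists of two pieces of the same type, then Theorem 1.1(ii) holds.*

*(b) Otherwise, $C=B+c$ and $D=A+c+\tau$ for some $c,\tau$. In addition, either $B=C$, or $c\in k\tau+\Gamma$ for some integer $k\ge1$. If $S$ is exact, $\Gamma$ may be replaced by $\Pi(A)+\Pi(B)$.*

*Proof.* (a) Reflecting in the last coordinate if necessary, we may assume that the contact is $(X,X+\alpha)$. Thus $\alpha\in S$ and $B=A+\alpha$. By Lemma 2.1(a), $Y<Y+\alpha$. Suppose that this pair is not a contact, and apply Lemma 2.2 with $\varepsilon<r$. There are two possibilities.

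- $R=Y+s_1$ and $R'=Y+s_2$. By Lemma 2.1(a), $X<X+s_1$ and $X+s_2<X+\alpha$. As in (2.2), this gives $\rho(X,X+\alpha)\ge r-\varepsilon>0$, which is false.
- $R=X+s_1$ and $R'=X+s_2$. Then $D\le A+s_1$ and $B+s_2\le C+\alpha$. Hence $A+s_2\le C<D\le A+s_1$, and (2.1) gives $r\le|s_1-s_2|$, which is also false.

Therefore $D=C+\alpha$, and the top wall of every piece is its bottom wall translated by $\alpha$. Lemma 2.3, applied to the compatible pair $X<Y$, gives $C=B+(m-1)\alpha+h$ with $|h|<\varepsilon$. Let $\varepsilon\to0$ along a sequence on which $m$ is constant. We obtain $C=A+m\alpha$, so that $Y=X+m\alpha$.

(b) Applying (A2) with $t_1=t_2=0$ and $w$ above $D$, we find a non-zero $t\in S$. The types alternate along a chain joining $X$ and $X+t$. Hence there are contacts of both kinds, $(X,Y)$ and $(Y,X)$, and this yields $c$ and $\tau$. Note that
$$\begin{aligned}Y+t'\text{ rests on }X+t&\iff t'-t\in-c+\Pi(B),\\ X+t'\text{ rests on }Y+t&\iff t'-t\in c+\tau+\Pi(A).\end{aligned} \tag{2.3}$$
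If $B\ne C$, a chain from $X$ to $Y$ has length $2k+1$ with $k\ge1$. It begins and ends with the label $0$. Adding the relations (2.3), we find that $c$ is within $\varepsilon$ of $k\tau+\Pi(A)+\Pi(B)$. Since $k$ is bounded, we may let $\varepsilon\to0$ with $k$ fixed. If $S$ is exact, there is no error term. $\square$

When $B=C$ in part (b), we can choose $c=0$, and (i) holds with $k=0$. Taking $S=\mathcal T-\mathcal T$, we have proved the following.

**Proposition 2.5.** *If $\Omega$ tiles, then (i) or (ii) of Theorem 1.1 holds.*

To construct pair measures we use a standard fact about direct integrals.

**Lemma 2.6.** *Let $U\subset\mathbb R^n$ be open, let $\Theta$ be the circle or a Euclidean space, and let $(\nu_\theta)_{\theta\in\Theta}$ be a measurable family of Radon measures on $\mathbb R^n$. Suppose that*
$$F:L^2(\Theta;L^2(U))\to\int^\oplus L^2(\nu_\theta)\,d\theta$$
*is unitary, and that $F(\varphi\otimes f)(\theta)=\varphi(\theta)\hat f$ for $\varphi\in L^2(\Theta)$ and $f\in L^1\cap L^2(U)$. Then almost every $\nu_\theta$ is a pair measure for $U$.*

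*Proof.* The operator $F$ commutes with multiplication by bounded functions of $\theta$. It is therefore a direct integral of operators $F_\theta$, almost all of which are unitary [D, Part II, Ch. 2]. For almost every $\theta$ we have $F_\theta f=\hat f$ for all $f$ in a countable dense subset of $L^1\cap L^2(U)$. This extends to all of $L^1\cap L^2(U)$, because convergence in $L^1$ implies uniform convergence of the transforms. $\square$

**Proposition 2.7.** *If (i) or (ii) holds, then $\Omega$ tiles and is spectral.*

*Proof.* Assume (ii). Then $X$ is a fundamental domain for $\mathbb Z\alpha$, and $\Omega$ tiles along $(\{0,\dots,N-1\}+2N\mathbb Z)\alpha$. By Plancherel's theorem on $\mathbb R^d/\mathbb Z\alpha$, a suitably normalized Haar measure $\nu_0$ on $\{\xi:\alpha\cdot\xi\in\mathbb Z\}$ is a pair measure for $X$. So is its translate $\nu_1$ by a vector $\eta$ with $N\alpha\cdot\eta=\frac12$, and the two supports are disjoint.

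As in [L], write $f=f_1+T_{N\alpha}f_2$ with $f_1,f_2\in L^2(X)$. Then $\hat f=\hat f_1+\hat f_2$ on the support of $\nu_0$, and $\hat f=\hat f_1-\hat f_2$ on the support of $\nu_1$. Hence $\frac12(\nu_0+\nu_1)$ is a pair measure for $\Omega$.

Assume (i), and put
$$t_j=j\tau+\lfloor j/k\rfloor a+\lfloor j/(k+1)\rfloor b,\qquad j\in\mathbb Z,$$
omitting the middle term if $k=0$. Then
$$t_{j+k}-t_j\in c+\Pi(B),\qquad t_{j+k+1}-t_j\in c+\tau+\Pi(A).$$
By (2.3), $Y+t_j$ rests on $X+t_{j+k}$, and $X+t_{j+k+1}$ rests on $Y+t_j$. All these layers have height at least $r$, so $\Omega+\{t_j\}$ is a tiling.

To obtain a pair measure, we take roots of the translations by $a$ and $b$. Let $W_0$ be a unitary Borel function of $T_a$ with $W_0^k=T_a$, taking $W_0=I$ if $k=0$. Let $W_1$ be a unitary Borel function of $T_b$ with $W_1^{k+1}=T_b$. Put
$$M=T_\tau W_0W_1.$$
Denote by $\mathcal A$ and $\mathcal B$ the spaces of $L^2$ functions supported above $A$ and above $B$, respectively. Then $W_0\mathcal A=\mathcal A$ and $W_1\mathcal B=\mathcal B$, and
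$$L^2(X)=\mathcal A\ominus\mathcal B,\qquad L^2(Y)=T_c(\mathcal B\ominus T_\tau\mathcal A).$$
Since $M^{-k}T_c=W_1$, we get $M^{-k}L^2(Y)=\mathcal B\ominus M\mathcal A$. Consequently,
$$L^2(X)\oplus M^{-k}L^2(Y)=\mathcal A\ominus M\mathcal A.$$
From $A<B<A+\tau$ we obtain $\mathcal B\subset\mathcal A\subset T_{-\tau}\mathcal B$, and hence
$$T_{j\tau}\mathcal B\subset M^j\mathcal A\subset T_{(j-1)\tau}\mathcal B,\qquad j\in\mathbb Z.$$
As $B+\tau\ge B+re_d$, the spaces $M^j\mathcal A$ have trivial intersection and dense union. It follows that
$$L^2(\mathbb R^d)=\bigoplus_{j\in\mathbb Z}M^jL^2(\Omega). \tag{2.4}$$

The vector $\tau$ is not in the real span of $a$ and $b$. Otherwise, by Dirichlet's theorem, some $j\tau$ with $j\ge1$ would be within $r$ of $\mathbb Za+\mathbb Zb$. This contradicts Lemma 2.1(b), because $X<X+j\tau$. We may thus choose $\eta$ with $\tau\cdot\eta=1$ and $a\cdot\eta=b\cdot\eta=0$.

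The symbol $z$ of the Fourier multiplier $M$ then satisfies $z(\xi+t\eta)=e(-t)z(\xi)$. On each line parallel to $\eta$, a level set $\{z=\theta\}$ is an arithmetic progression with step $\eta$. Integrating the counting measures on these progressions over $\eta^\perp$, we write Lebesgue measure as $\int\nu_\theta\,d\theta$, with $\nu_\theta$ carried by $\{z=\theta\}$.

By (2.4), the map $\theta^j\otimes f\mapsto\widehat{M^jf}=z^j\hat f$ extends to a unitary operator as in Lemma 2.6. Hence $\Omega$ is spectral. $\square$

**Example 2.8.** In the plane, let $A$ and $B$ be the graphs of $\frac1{10}\sin2\pi x$ and $\frac12+\frac1{10}\sin\sqrt2\pi x$. Define $C,D$ by (i), with $\tau=(0,1)$, $k=1$, $a=0$ and $b=(\sqrt2,0)$. Then $\Omega$ tiles and is spectral, but it does not tile along a subgroup.

Indeed, $B$ is not a translate of $A$, so the types alternate in every tiling. By (2.3), a subgroup along which $\Omega$ tiles would be generated by some $p=(u+v,1)$ with $u\in\mathbb Z$ and $v\in\sqrt2\mathbb Z$. Comparing heights, $Y$ would rest on $X+p$, and $X+2p$ would rest on $Y$. The first relation gives $u=0$. The second gives $2v-\sqrt2\in\mathbb Z$, which is impossible.

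## 3. Orthogonality

We turn to the first part of Theorem 1.1. From now on $\nu$ is a pair measure for $\Omega$, and $H=L^2(\nu)$.

Translating $f$ multiplies $\hat f$ by a unimodular function, so $\nu$ is a pair measure for every translate of $\Omega$. A compactly supported $f\in L^2$ is a finite sum of functions supported in such translates, so $\hat f\in H$. Put
$$[f,g]=\int\hat f\,\overline{\hat g}\,d\nu.$$
This form is translation invariant. It equals $\langle f,g\rangle_{L^2}$ whenever $f$ and $g$ are supported in a common translate of $\Omega$.

Let $S$ be the set of all $t$ such that, for every $\varepsilon>0$, there are $f$ supported in $\mathbb B(t,\varepsilon)$ and $g$ supported in $\mathbb B(0,\varepsilon)$ with $[f,g]\ne0$. Clearly $0\in S=-S$.

**Lemma 3.1.** *(a) $S$ satisfies (A1).*

*(b) If $f,g\in L^2$ have compact supports and $[f,g]\neq0$, then $x-y\in S$ for some $x\in\operatorname{supp}f$ and $y\in\operatorname{supp}g$.*

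*Proof.* (a) Let $t=x-y\ne0$ with $x,y\in\Omega$. Small balls around $x$ and $y$ are disjoint subsets of $\Omega$, so functions supported in them are orthogonal for $[\cdot,\cdot]$. Hence $t\notin S$.

(b) Repeated bisection gives two nested sequences of dyadic cubes $I_n,I_n'$ with $[f\chi_{I_n},g\chi_{I'_n}]\ne0$. They shrink to points $x,y$ of the two supports, and $x-y\in S$. $\square$

We will need test functions with small support whose Fourier transforms have no real zeros. The function $e^{x_1+\dots+x_n}$, restricted to any coordinate box in $\mathbb R^n$, has this property. We write $\xi|_G$ for the restriction of the character $e(\xi\cdot{})$ to a closed subgroup $G$.

**Lemma 3.2.** *A Borel set of frequencies $\xi$ which is defined in terms of $\xi|_\Gamma$ is $\nu$-null if and only if it is Lebesgue null.*

*Proof.* Let $f$ be supported in a ball of small radius $\delta$, with $\hat f$ nowhere zero. We claim that
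$$[T_yf,f]=\langle T_yf,f\rangle,\qquad y\in\Gamma.$$
If $|y|\le2\delta$, both functions are supported in one translate of $\Omega$, and the claim holds. If $|y|>2\delta$, the right side vanishes. So does the left side, by Lemma 3.1(b), since Lemmas 2.1(b) and 3.1(a) give $S\cap(\Gamma+\mathbb B(0,r))=\{0\}$.

Thus the images of $|\hat f|^2d\nu$ and $|\hat f|^2d\xi$ in the dual group of $\Gamma$ have the same Fourier transform, and are equal. $\square$

## 4. Completeness

We now use the fact that the Fourier transform maps $L^2(\Omega)$ *onto* $H$.

**Lemma 4.1.** *$S$ is admissible.*

*Proof.* It remains to verify (A2). Let $t_1-t_2\in S$, $w\in\mathbb R^d$ and $0<3\delta<\varepsilon$. Choose $f_i$ supported in $\mathbb B(-t_i,\delta)$ with $[f_1,f_2]\ne0$.

Partition $\Omega-w$, up to a null set, into countably many closed cubes $I_n\subset\Omega-w$ of diameter less than $\delta$. Then $H$ is the orthogonal sum of the images of the spaces $L^2(I_n)$. Let $\hat h_n$, with $h_n\in L^2(I_n)$, be the components of $\hat f_1$. Parseval's formula gives
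$$[f_1,f_2]=\sum_n[h_n,f_2].$$
Fix $n$ with $[h_n,f_2]\ne0$. Then also $[f_1,h_n]=\|h_n\|^2\ne0$. By Lemma 3.1(b), there are $x_i\in\operatorname{supp}f_i$ and $z_i\in I_n$ with $x_i-z_i\in S$, for $i=1,2$.

Put $s_i=t_i+x_i-z_i$, and let $E\in\{X,Y\}$ be the layer containing $I_n+w$. Then $s_i-t_i\in S$ and $|s_i+z_i|\le\delta$. Hence $|s_1-s_2|\le3\delta$, and $E+s_i$ contains the point $w+z_i+s_i\in\mathbb B(w,\varepsilon)$. $\square$

**Lemma 4.2.** *Suppose that $S$ is as in Lemma 2.4(b). Then $e(c\cdot\xi)$ agrees $\nu$-almost everywhere with a Borel function of $\xi|_{\Pi(B)}$, and $e((c+\tau)\cdot\xi)$ with a Borel function of $\xi|_{\Pi(A)}$.*

*Proof.* Put $\Pi=\Pi(B)$. Write $\Pi=L\oplus\Pi'$, where $L$ is a linear subspace and $\Pi'\subset L^\perp$ is discrete. Choose a small open box $G=G_1\times G_2\subset L\times L^\perp$ such that every point of $\overline G$ lies above $B$ at distance less than $r$ from $B$, and such that the $\Pi'$-translates of $\overline{G_2}$ are disjoint. The tube $G+\Pi$ is contained in $Y-c$, so $f\mapsto\hat f$ is an isometry from $L^2(G+\Pi)$ into $H$.

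Let $f\in L^2(G)$. By completeness, $\hat f=\hat h$ in $H$ for a unique $h\in L^2(\Omega)$. We claim that
$$h\text{ is supported in }\operatorname{supp}f+c+\Pi. \tag{4.1}$$
We have $\langle h,g\rangle=[f,g]$ for compactly supported $g\in L^2(\Omega)$. By Lemma 3.1(b), it therefore suffices to show that if $x\in\overline G$, $y\in\Omega$ and $u=y-x\in S$, then $u\in c+\Pi$.

Such an $x$ lies in a piece $Q$ with label $-u$. This piece is compatible with $X$, lies above $X$, and satisfies $\rho(X,Q)<r$. By Lemma 2.2, $(X,Q)$ is a contact. Hence $Q$ has type $Y$, and (2.3) gives $u\in c+\Pi$. This proves (4.1).

Setting $Jf=T_{-c}h$, we obtain an isometry $J:L^2(G)\to L^2(G+\Pi)$ such that
$$\widehat{Jf}=e(c\cdot\xi)\hat f\quad\text{in }H,\qquad\operatorname{supp}Jf\subset\operatorname{supp}f+\Pi. \tag{4.2}$$
Identify $L^2(G+\Pi)$ with $L^2(G_2;L^2(\Pi))$, and fix $\varphi\in L^2(G_1)$ with $\hat\varphi$ nowhere zero. By (4.2), the bounded map $\psi\mapsto J(\varphi\otimes\psi)$ does not enlarge supports in $G_2$. It is therefore multiplication by a function $\Phi:G_2\to L^2(\Pi)$.

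This map also commutes with every translation in $L^\perp$ that keeps the support of $\psi$ inside $G_2$. Indeed, the two functions to be compared belong to $L^2(G+\Pi)$ and have the same image in $H$. Hence $\Phi$ is constant, and $J(\varphi\otimes\psi)=\Phi\otimes\psi$.

Take $f=\varphi\otimes\psi$ with $\hat\psi$ nowhere zero. The $\Pi$-translates of $\varphi$ span a dense subspace of $L^2(\Pi)$, so $Jf$ is a limit of linear combinations of the functions $T_sf$, $s\in\Pi$. By (4.2), $e(c\cdot\xi)\hat f$ is a limit in $H$ of functions $p_n\hat f$, where the $p_n$ are trigonometric polynomials with frequencies in $\Pi$. Since $\hat f$ has no zeros, a subsequence of $p_n$ converges to $e(c\cdot\xi)$ $\nu$-almost everywhere. This proves the first assertion.

For the second, repeat the argument with a box just above $D$, using $\Pi(D)=\Pi(A)$ and the second line of (2.3). The vector $c$ is then replaced by $-(c+\tau)$. $\square$

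## 5. Conclusion

*Proof of Theorem 1.1.* The converse statement is Proposition 2.7. Suppose that $\Omega$ is spectral. By Lemmas 4.1 and 2.4, we may assume that we are in case (b) of Lemma 2.4, with
$$s:=c-k\tau\in\Gamma,\qquad k\ge1.$$
We must show that $s\in\Pi(A)+\Pi(B)$.

Since $s=(k+1)c-k(c+\tau)$, Lemma 4.2 gives unimodular Borel functions $u,v$ such that
$$e(s\cdot\xi)=u(\xi|_{\Pi(A)})\,v(\xi|_{\Pi(B)}) \tag{5.1}$$
for $\nu$-almost every $\xi$. Both sides depend only on $\xi|_\Gamma$. By Lemma 3.2, (5.1) therefore holds for Lebesgue almost every $\xi$.

Consider the homomorphism
$$\iota:\mathbb R^d\to\widehat{\Pi(A)}\times\widehat{\Pi(B)},\qquad\iota(\eta)=(\eta|_{\Pi(A)},\eta|_{\Pi(B)}).$$
If $\iota(\eta_n)\to0$, then $\eta_n\to0$ modulo the annihilator of $\Pi(A)$, and also modulo the annihilator of $\Pi(B)$. The translates by $\eta_n$ of each factor on the right of (5.1) then converge to that factor in $L^1_{\rm loc}$. Hence $e(s\cdot\eta_n)\to1$.

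Thus $\iota(\eta)\mapsto e(s\cdot\eta)$ is a well-defined continuous character of $\iota(\mathbb R^d)$. It extends to the closure of this subgroup, and then to the whole locally compact group $\widehat{\Pi(A)}\times\widehat{\Pi(B)}$. By Pontryagin duality, the extension is given by a pair $(a,b)\in\Pi(A)\times\Pi(B)$. So $e(s\cdot\eta)=e((a+b)\cdot\eta)$ for all $\eta$, whence $s=a+b$ and (i) holds. $\square$

*Proof of Theorem 1.2.* Only the case of a single layer $\Omega=X=(A,B)$ remains. Lemmas 2.2, 2.3, 3.1 and 4.1 hold as they stand with $Y$ omitted. If $X$ is spectral or tiles, there is thus an admissible set $S$. By (A2) it has a non-zero element, and Lemma 2.3 produces a contact. Hence $B=A+\alpha$ for some $\alpha$. Then $X$ is a fundamental domain for $\mathbb Z\alpha$, so it both tiles and is spectral. $\square$

*Proof of Theorem 1.3.* A set $K+V$ as in the statement is a fundamental domain for a discrete subgroup of $\mathbb R^d$. It therefore tiles, and it is spectral by Plancherel's theorem on the quotient.

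Suppose now that $\Omega$ is spectral or tiles, and that $\Omega+v\subset\Omega$. We claim that $\Omega\setminus(\Omega+v)$ is null. In the spectral case, the unitary map $L^2(\Omega)\to L^2(\nu)$ is already onto when restricted to $L^2(\Omega+v)$. In the tiling case, $\Omega$ and its subset $\Omega+v$ tile along the same set. Either way the claim follows, and by convexity $\Omega+v=\Omega$.

The recession cone of $\Omega$ is thus a linear subspace $V$, and $\Omega=K+V$ with $K\subset V^\perp$ bounded, open and convex. We may assume that $V\ne\mathbb R^d$. If $\Omega$ tiles, then $K$ tiles $V^\perp$. We show that the same is true if $\Omega$ is spectral.

Write frequencies as $(\xi,\eta)\in V^\perp\times V$, and let $\nu$ be a pair measure for $\Omega$. Fix $\varphi\in L^2(K)$ with $\hat\varphi$ nowhere zero, and let $m$ be the image of $|\hat\varphi(\xi)|^2d\nu$ in $V$. Apply the isometry to $\varphi\otimes\psi$ and its translates along $V$, where $\psi$ is a Gaussian. We find that $|\hat\psi|^2dm$ and $\|\varphi\|^2|\hat\psi|^2d\eta$ have the same Fourier transform. Hence $dm=\|\varphi\|^2d\eta$, and $\nu$ disintegrates as $\int\nu_\eta\,d\eta$.

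The partial Fourier transform along $V$ identifies $L^2(\Omega)$ with $L^2(V;L^2(K))$. By Lemma 2.6, almost every $\nu_\eta$ is a pair measure for $K$.

Let $\mu$ be such a measure. If $0<\mu(E)<\infty$, then $\chi_E=\hat f$ in $L^2(\mu)$ for some $f\in L^2(K)$, so that
$$1\le|K|\,\|f\|^2=|K|\,\mu(E).$$
Thus $\mu$ is purely atomic, and the exponentials at its atoms form an orthogonal basis of $L^2(K)$. By the theorem of Lev and Matolcsi [LM], a convex body with such a basis tiles by translations.

Finally, by the Venkov–McMullen theorem [M], a convex body that tiles by translations is a polytope and tiles along a lattice. $\square$
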